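\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\mathrm{supp}}

\title{Sparse Columns from the Sierpi\'nski Tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Salo and T\"orm\"a that a nontrivial, vertically deterministic three-dimensional subshift of finite type can have at most two nonzero symbols in each column, or four when it is presented by Wang cubes. Our example is made of Sierpi\'nski tetrahedra and needs no embedded computation. It is deterministic in both vertical directions, which answers a question from their paper. We also correct one of the five sparseness parameters stated there for the Wang cubes.
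\end{abstract}

\section{Introduction}

A subshift of finite type, or SFT, is the set of colorings of $\Z^d$ that obey finitely many local rules. Its \emph{trace} is the one-dimensional subshift formed by the vertical columns of its configurations. Suppose that one color is called zero. The trace is \emph{sparse} if there is a uniform bound on the number of nonzero symbols in a column.

Pavlov and Schraudner \cite{PaSc15} showed that a two-dimensional SFT with a sparse trace has no nonzero configuration; see \cite{Sa20,SaTo21} for extensions. Answering a question of Pavlov, Salo and T\"orm\"a \cite{SaTo25} showed that this fails in dimension three. They generate a surface by a substitution of shape $5 \times 17016$, analyze how three perturbed copies of it can overlap, and enforce it by a self-simulating Turing machine. In this paper we replace the surface by the Sierpi\'nski tetrahedron. The overlap analysis and the enforcement then each become a short induction.

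We use the parameters of \cite{SaTo25}. For a three-dimensional subshift $X$, let $\alpha(X)$ be the supremum of the number of nonzero symbols in a column. Let $\beta(X)$ be the least $k$ for which there is an $r$ such that $k$ intervals of length $r$ suffice to cover the nonzero symbols of any column. Thus $\beta(X) \leq \alpha(X)$. Writing $\cong$ for topological conjugacy, put
\[
 \underline\alpha(X) = \inf_{X' \cong X} \alpha(X'), \qquad
 \underline\beta(X) = \inf_{X' \cong X} \beta(X'), \qquad
 \overline\beta(X) = \sup_{X' \cong X} \beta(X').
\]

\begin{theorem}
\label{thm:Main}
There is a set of Wang cubes whose space of tilings $X$ is deterministic both upward and downward and satisfies
\[ \alpha(X) = 4, \qquad \underline\alpha(X) = \underline\beta(X) = 2, \qquad \overline\beta(X) = 4. \]
The infima are attained by an SFT $Y \cong X$ with $\alpha(Y) = \beta(Y) = 2$, while $\beta(X) = 4$.
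\end{theorem}

This is \cite[Theorem~1]{SaTo25} with two differences. First, determinism holds in both directions. Second, the statement in \cite{SaTo25} lists $\beta(X) = 2$ for the cubes themselves. \emph{We do not prove that equality, and it is false for the cubes constructed there.} One short argument gives $\beta \geq 4$ for their cubes and for ours (Lemma~\ref{lem:Four} and Remark~\ref{rem:Correction}). We obtain $\beta = 2$ for the conjugate SFT $Y$, and all the other values exactly as stated in \cite{SaTo25}. We do not know whether some different set of cubes has $\beta = 2$.

The binary version of the result \cite[Theorem~2]{SaTo25} also follows, again with determinism in both directions. Let $X_{\leq 2} \subset \{0,1\}^\Z$ consist of the sequences with at most two $1$s.

\begin{theorem}
\label{thm:Binary}
There is an SFT in $\{0,1\}^{\Z^3}$ that has trace $X_{\leq 2}$ and is deterministic both upward and downward.
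\end{theorem}

By compactness, a configuration of this SFT is determined by a horizontal slab of bounded thickness. So the horizontal $\Z^2$-action is expansive, which answers \cite[Question~6]{SaTo25}.

The overall strategy is that of Salo and T\"orm\"a: take the graph of a function $\Z^2 \to \Z$ with unbounded jumps, and forbid different copies of it from touching. We also borrow their shear for determinism, their use of horizontal stretching and of binary code words, and their way of stacking two surfaces for the lower bounds.

Our function is bitwise exclusive or. It is well known that its graph is a discrete Sierpi\'nski tetrahedron; see for example \cite{Gi11}. Differences of points of this set were studied by Lipmaa, Wall\'en and Dumas \cite{LiWaDu04} in cryptanalysis, and by Tsuiki \cite{Ts22} in work on its projections. The results of \cite{LiWaDu04} suggested that its translates should be hard to keep apart. Lemma~\ref{lem:Parents} is a unique composition argument in the tradition of Robinson \cite{Ro71}, and determinism comes from a four-term version of Ledrappier's parity rule \cite{Le78}. Local rules on self-similar sets were studied by Barbieri and Sablik \cite{BaSa16}. The proofs of our theorems assume no result from any of these papers.

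\section{Preliminaries}

\subsection{Subshifts and Wang cubes}

Alphabets are finite and contain a symbol $0$. The \emph{support} of a configuration is the set of sites with a nonzero symbol. Configurations with disjoint supports have a \emph{superposition}, which agrees with each of them on its support and is zero elsewhere.

A \emph{conjugacy} is a shift-commuting homeomorphism between subshifts. It and its inverse are given by local rules of finite radius. Conjugacies are understood to preserve the zero configuration.

A subshift is \emph{deterministic upward} if each configuration is determined by its restriction to the half-space $z < 0$, and \emph{deterministic downward} if the same holds for $z > 0$. Conjugacies preserve these two properties and the property of being an SFT.

A \emph{Wang cube} is a unit cube with colored faces. A \emph{tiling} by a finite set of Wang cubes places one of them at each site of $\Z^3$, so that adjacent cubes agree on their common face. One cube of the set plays the role of $0$.

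\subsection{Conventions and outline}

The third coordinate of $\R^3$ is vertical, and the \emph{projection} of $(x,y,z)$ is $(x,y)$. We use the maximum norm. Put
\[ V = \{(0,0,0),\ (1,0,1),\ (1,1,0),\ (0,1,1)\}, \qquad D = V - V. \]
The convex hull $\Delta$ of $V$ is a tetrahedron inscribed in the unit cube. The nonzero elements of $D$ are the twelve vectors with one coordinate $0$ and two coordinates $\pm 1$. They lie in the lattice $L$ of integer vectors with even coordinate sum.

The discrete Sierpi\'nski tetrahedra are defined by $G_0 = \{0\}$ and $G_{n+1} = 2^n V + G_n$. With $\oplus$ denoting bitwise exclusive or,
\begin{equation}
\label{eq:Graph}
 G_n = \{ (x, y, x \oplus y) \mid 0 \leq x, y < 2^n \}.
\end{equation}

We will join translates of $\Delta$ in pairs at their corners. One rule about straight lines forces them to assemble into copies of $G_n$ for all $n$, so each connected component is a graph. Two copies of $G_n$ are connected as soon as their bounding boxes meet. Finally, the bounding boxes of any component fill at least two out of four possible octants, which leaves room for only two components.

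\section{Tetrahedra in $\R^3$}

\subsection{Frames}

The \emph{tetrahedron of size $s$ at $p \in \R^3$} is $p + s\Delta$. When the size is understood, we simply call it $p$. Its \emph{corner of type $v \in V$} is $p + sv$, and its \emph{box} is $p + [0,s]^3$. Two boxes of size $s$ meet exactly when their positions are at distance at most $s$.

Let $S \subset \R^3$ be a set of tetrahedra of size $s$. For distinct $u, v \in V$, a \emph{$uv$-run} is a maximal arithmetic progression in $S$ with difference $s(u-v)$. Geometrically, it is a straight line of edges.

\begin{definition}
The set $S$ is a \emph{frame of size $s$} if the following hold.
\begin{itemize}
\item[(F1)] Each corner of a member of $S$ is a corner of exactly one other member. That is, for $p \in S$ and $u \in V$ there is exactly one $v \neq u$ with $p + s(u-v) \in S$. We write $\pi_p(u) = v$.
\item[(F2)] If a $uv$-run has a first term $p$ and a last term $q$, then $\pi_p(v) = \pi_q(u)$.
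\end{itemize}
A frame of size $1$ is \emph{proper} if in addition
\begin{itemize}
\item[(F3)] $p - q \in D$ whenever $p, q \in S$ and $\|p - q\| \leq 1$.
\end{itemize}
The members of a proper frame are called \emph{cells}.
\end{definition}

We call $\pi_p(v)$ the \emph{turn} at the first term $p$ of a $uv$-run, and $\pi_q(u)$ the turn at its last term $q$. Turns lie in $V \setminus \{u,v\}$. So (F2) says that a finite run turns the same way at both ends, and (F3) says that cells whose boxes meet share a corner.

\begin{lemma}
\label{lem:Examples}
There are proper frames $S^+, S^- \subset \Z^3$ that contain the origin and lie in the half-spaces $z \geq 0$ and $z \leq 0$, respectively. If $t \in \R^3$ has third coordinate greater than $1$, then $S^- \cup (S^+ + t)$ is a proper frame.
\end{lemma}

\begin{proof}
We claim that $G_n$ satisfies (F1) and (F2) with only the following exceptions. Each of the four points $2^n v$ is a corner of just one member, namely $(2^n-1)v$. For $u \neq v$, one \emph{long} $uv$-run leads from $(2^n-1)v$ to $(2^n-1)u$, and its turns are undefined.

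This is clear for $n = 0$. The set $G_{n+1}$ consists of the copies $2^n i + G_n$ for $i \in V$, whose tetrahedra lie in $2^n(i + \Delta)$. Copies $i$ and $u$ touch only at $2^n(i+u)$, which is a corner of type $u$ in copy $i$ and of type $i$ in copy $u$. Hence, if $i \notin \{u,v\}$, the long $uv$-run of copy $i$ acquires the turn $i$ at both ends. The long $uv$-runs of copies $u$ and $v$ join into the long $uv$-run of $G_{n+1}$. This proves the claim.

Let $w = (1,1,0)$, and let $S^+$ be the increasing union of the sets $G_n \cup (G_n - 2^n w)$. The two halves touch only at the origin, where they share a corner. The other exceptional corners go to infinity with $n$, as do the lengths of the long runs. So $S^+$ is a frame. It is proper because it lies in $L$, and $L \cap [-1,1]^3 = D$.

The half-turn $(x,y,z) \mapsto (1-x,y,1-z)$ preserves $\Delta$, so $S^- = \{(-x,y,-z) \mid (x,y,z) \in S^+\}$ is also a proper frame. The last assertion holds because $S^-$ and $S^+ + t$ are at distance greater than $1$.
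\end{proof}

\subsection{The hierarchy}

The \emph{children} of a tetrahedron $a$ of size $2s$ are the four tetrahedra $a + su$, $u \in V$, of size $s$. We call $a + su$ \emph{child $u$} of the \emph{parent} $a$. Its corner of type $u$ is also the corner of type $u$ of $a$, and we call it the \emph{outer} corner of the child. For $v \neq u$, its corner of type $v$ is the corner of type $u$ of child $v$.

\begin{lemma}
\label{lem:Parents}
Let $S$ be a frame of size $s$, and let $S' = \{a \mid a + sV \subset S\}$. Then each member of $S$ has a unique parent in $S'$, outer corners are shared only with outer corners, and $S'$ is a frame of size $2s$.
\end{lemma}

\begin{proof}
Fix $p \in S$ and consider the pairs $\{u, \pi_p(u)\}$ for $u \in V$. Any two of them intersect. Indeed, if $u \neq v$, $\pi_p(u) \neq v$ and $\pi_p(v) \neq u$, then $p$ alone is a $uv$-run, and (F2) gives $\pi_p(u) = \pi_p(v)$. Pairwise intersecting pairs either have a common element or form a triangle. Ours cover four points, so they have a common element $i$.

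Thus $\pi_p(u) = i$ for all $u \neq i$, and clearly only one $i$ can have this property. The property is equivalent to $p - si + sV \subset S$. Hence $p - si$ is the unique parent of $p$ in $S'$.

The corners that are not outer are paired off between siblings, so by (F1) the outer corners are paired with each other. Therefore $S'$ satisfies (F1), and its functions $\pi'$ are given by $\pi'_a(u) = \pi_{a+su}(u)$. If $a_1, \ldots, a_k$ is a $uv$-run in $S'$, then
\[ a_1 + sv,\ a_1 + su,\ a_2 + sv,\ \ldots,\ a_k + sv,\ a_k + su \]
is a $uv$-run in $S$ with the same turns. So $S'$ satisfies (F2).
\end{proof}

For the rest of this section, fix a proper frame $S$. Iterating the lemma gives frames $S = S_0 \supset S_1 \supset \cdots$, where $S_n$ has size $2^n$. We call the members of $S_n$ the \emph{$n$-tetrahedra}. A cell $p$ has a unique ancestor $p^n \in S_n$. We have $p \in p^n + G_n$, and the boxes of the $p^n$ increase with $n$.

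Join two cells if they share a corner, and call the connected components of this graph the \emph{components} of $S$. Since $S_n \subset S$, each $n$-tetrahedron belongs to a component. We record two facts.
\begin{itemize}
\item[(C1)] Two $n$-tetrahedra that share a corner are in the same component, and so are a child and its parent.
\item[(C2)] The $n$-tetrahedra of a component lie in one coset of $2^n L$.
\end{itemize}
The first follows by induction on $n$, since siblings share corners, and parents that share a corner have children that do. For the second, if two tetrahedra share a corner, then their parents are equal or share a corner. So along a path of cells, the ancestor in $S_n$ moves by elements of $2^n D$.

\subsection{Counting components}

\begin{lemma}[Box lemma]
\label{lem:Box}
Two $n$-tetrahedra whose boxes meet are in the same component.
\end{lemma}

\begin{proof}
For $n = 0$ this is (F3). Let $n \geq 1$ and $s = 2^{n-1}$, and let $p, q \in S_n$ be such that $d = q - p$ has norm at most $2s$.

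Suppose first that some coordinate of $d$ lies in $[-s,s]$. The other two can be brought into $[-s,s]$ by adding $\pm s$ to each. Thus $\|d - s(u-v)\| \leq s$ for some $u, v \in V$. The boxes of the children $p + su$ and $q + sv$ then meet, and we conclude by induction and (C1).

Otherwise all coordinates of $d$ exceed $s$ in absolute value. Let $u \in \{0,1\}^3$ indicate the positive ones. Exchanging $p$ and $q$ changes the parity of their number, so we may assume $u \in V$. Let $p' = p + 2s(u-v)$ be the $n$-tetrahedron that shares with $p$ its corner of type $u$. The two nonzero coordinates of $u - v$ have the same signs as the corresponding coordinates of $d$. Hence $q - p'$ has two coordinates in $[-s,s]$, and it agrees with $d$ in the third. The first case applies to $p'$ and $q$, and $p'$ is in the component of $p$.
\end{proof}

\begin{lemma}
\label{lem:Two}
A proper frame has at most two components.
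\end{lemma}

\begin{proof}
Call $v \in V$ a \emph{direction} of a component if, for some cell $p$ in it, $p^n$ is child $v$ of $p^{n+1}$ for infinitely many $n$. Let
\[ O_v = \{ t \in \R^3 \mid (-1)^{v_k} t_k \geq 0 \text{ for } k = 1,2,3 \}. \]
For each such $n$, the box of $p^{n+1}$ contains $p + t$ for all $t \in O_v$ with $\|t\| \leq 2^n$. So the boxes of the ancestors of $p$ cover the octant $p + O_v$. Any two translates of $O_v$ intersect. By Lemma~\ref{lem:Box}, distinct components therefore have no direction in common.

As $|V| = 4$, it remains to show that each component has at least two directions. Take a cell $p$ in it. We are done unless there are $v$ and $m$ such that $p^n$ is child $v$ of its parent for all $n \geq m$. In that case all these $p^n$ have the same outer corner $c$. Let $q$ be the other $m$-tetrahedron with corner $c$, and let $u \neq v$ be the type of $c$ in $q$. Outer corners are shared only with outer corners, so by induction $c$ is the outer corner of $q^n$, and has type $u$ in it, for all $n \geq m$. Thus $u$ is a second direction.
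\end{proof}

\begin{lemma}
\label{lem:Columns}
Let $K$ be a component of a proper frame.
\begin{enumerate}
\item The projection is injective on $K$.
\item The cells of $K$ that project into an axis-parallel square of side less than $2^n$ can be covered by two balls of radius $2^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p, q \in K$ have the same projection, and choose $n$ with $2^n > \|p-q\|$. The first two coordinates of $p^n - q^n$ are less than $2^n$ in absolute value, and the third is less than $2^{n+1}$. The only such vector in $2^n L$ is zero. By (C2), $p$ and $q$ lie in the same translate of $G_n$, and \eqref{eq:Graph} gives $p = q$.

By the first part and (C2), the boxes of the $n$-tetrahedra of $K$ project to distinct squares of a grid of mesh $2^n$. All grid squares that meet the given square have a common vertex $c$. At most four $n$-tetrahedra of $K$ project to a square with vertex $c$, and each of them has exactly one corner that projects to $c$. By (F1) these corners coincide in pairs, so they form at most two points. Center the balls at these points.
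\end{proof}

\section{SFT implementation}

\subsection{The alphabet and the rules}

The only nonlocal condition is (F2). We enforce it by letting each run carry its turn as a label. The nonzero symbols of our SFT are the pairs $(\pi, \lambda)$, where $\pi : V \to V$, the function $\lambda$ assigns to each two-element set $\{u,v\} \subset V$ an element $\lambda(u,v) \in V \setminus \{u,v\}$, and
\begin{equation}
\label{eq:Symbol}
 \pi(u) \in \{v, \lambda(u,v)\} \quad \text{for all } u \neq v.
\end{equation}

We place the cells in $\Z^3$ by the invertible linear map
\[ A(x,y,z) = (12x - 4y,\ 4x + 12y,\ z + 2y), \]
which takes vertical lines to vertical lines. Its last coordinate provides determinism, and the first two make room for the recodings of Section~\ref{sec:Variants}. The \emph{cells} of a configuration $\eta$ are the points of $A^{-1}\supp(\eta)$, and the symbol of a cell $p$ is $\eta_{Ap}$.

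\begin{definition}
The SFT $Y$ consists of the configurations in which every cell $p$, with symbol $(\pi,\lambda)$, obeys the following rules.
\begin{itemize}
\item[(Y1)] For $u \neq v$, the point $p + u - v$ is a cell if and only if $\pi(u) = v$. In that case the two cells have the same value of $\lambda(u,v)$.
\item[(Y2)] There is no cell $q$ with $\|p - q\| \leq 1$ and $p - q \notin D$.
\end{itemize}
\end{definition}

Each instance of a rule concerns only two sites, and their difference lies in $A[-1,1]^3 \subset [-16,16]^2 \times [-3,3]$.

\begin{lemma}
\label{lem:Cells}
The sets of cells of configurations of $Y$ are exactly the proper frames contained in $A^{-1}\Z^3$.
\end{lemma}

\begin{proof}
Rule (Y1) gives (F1) with $\pi_p = \pi$, and (Y2) is (F3). By (Y1), the label $\lambda(u,v)$ is constant along each $uv$-run. By \eqref{eq:Symbol}, it equals the turn at any end of the run. This gives (F2).

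Conversely, given a proper frame, put $\pi = \pi_p$ at each cell $p$. Label each run that has an end by its turn, and each bi-infinite run by either of the two possible values. Then \eqref{eq:Symbol} and both rules hold.
\end{proof}

Fix configurations $\eta^+, \eta^- \in Y$ whose sets of cells are $S^+$ and $S^-$. They are nonzero, and they are supported on opposite sides of the nonvertical plane $A(\R^2 \times \{0\})$.

\subsection{Determinism and sparseness}

\begin{proposition}
\label{prop:Deterministic}
The SFT $Y$ is deterministic upward and downward.
\end{proposition}

\begin{proof}
The four vectors $Av$, $v \in V$, have the distinct heights $0, 1, 2, 3$. For each $c \in \Z^3$, condition (F1) at the point $A^{-1}c$ shows that the number of nonzero symbols at the four sites $c - Av$ is even. Hence whether the highest of these sites is in the support is determined by the other three, and likewise for the lowest. So the restriction of a configuration to a lower or an upper half-space determines its whole support, one layer at a time.

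The support determines every $\pi$, and the label of every run that has an end. A bi-infinite run enters the given half-space, since no $A(u-v)$ with $u \neq v$ is horizontal. Its label is therefore determined too.
\end{proof}

\begin{proposition}
\label{prop:Sparse}
We have $\alpha(Y) \leq 2$, and $2 \leq \beta(Y') \leq 4$ for every $Y' \cong Y$.
\end{proposition}

\begin{proof}
The first bound follows from Lemma~\ref{lem:Two} and the first part of Lemma~\ref{lem:Columns}.

Let $\phi : Y \to Y'$ be a conjugacy of radius $r$, and consider a column of $\phi(\eta)$. Each nonzero symbol in it is within distance $r$ of a site $Ap$, where $p$ is a cell of $\eta$. These cells project into a square whose side depends only on $r$. By Lemma~\ref{lem:Two} and the second part of Lemma~\ref{lem:Columns}, they are covered by four balls whose radius depends only on $r$. Hence $\beta(Y') \leq 4$.

For the lower bound, translate $\eta^+$ horizontally so that its image and $\phi(\eta^-)$ have nonzero symbols in a common column. Then raise it by a large amount. The superposition of the result with $\eta^-$ is in $Y$. Since the two supports are more than $2r$ apart, $\phi$ maps it to the superposition of the two images. So a column of $Y'$ can contain two nonzero symbols arbitrarily far apart.
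\end{proof}

\section{Variants of the construction}
\label{sec:Variants}

\subsection{Wang cubes}

We turn $Y$ into Wang cubes by the usual higher block recoding \cite{LiMa95}, using a window shaped like a thin cross. Let $W = W_1 \cup W_2 \subset \Z^3$, where
\begin{align*}
 W_1 &= \{ (k,j,j) \mid |k| \leq 19,\ 0 \leq j \leq 3 \}, \\
 W_2 &= \{ (j,k,j) \mid |k| \leq 19,\ 0 \leq j \leq 3 \}.
\end{align*}
Let $\Lambda$ be the projection of $A\Z^3$. We need three properties of the window.
\begin{itemize}
\item[(W1)] $W$ is connected by unit steps along the axes. Indeed, its two segments at height $j$ cross at $(j,j,j)$, and for $j < 3$ the point $(j+1,j,j) \in W_1$ lies just below $(j+1,j,j+1) \in W_2$.
\item[(W2)] $W - W$ contains every integer point $(x,y,z)$ of $[-16,16]^2 \times [-3,3]$. Indeed, write $z = j - j'$ with $0 \leq j, j' \leq 3$, and subtract $(j', j-y, j')$ from $(x+j', j, j)$.
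\item[(W3)] Distinct points of $W_1$ have distinct projections modulo $\Lambda$, and the same holds for $W_2$. Indeed, $\Lambda \subset 4\Z^2$, and the points of $\Lambda$ on the coordinate axes are multiples of $40$. So $\Lambda$ has no nonzero point in $[-38,38] \times [-3,3]$ or in $[-3,3] \times [-38,38]$.
\end{itemize}

Take one Wang cube for each pattern $P = \eta|_W$ with $\eta \in Y$. The zero pattern gives the zero cube. For each standard basis vector $e$, color the face of $P$ in direction $e$ by $(P_{w+e})_w$ and the opposite face by $(P_w)_w$, where $w$ ranges over $W \cap (W - e)$. By (W1), the six colors determine $P$. Let $X$ be the space of tilings.

\begin{lemma}
\label{lem:Cubes}
We have $X \cong Y$ and $\alpha(X) \leq 4$.
\end{lemma}

\begin{proof}
The formula $\phi(\eta)_q = (\eta_{q+w})_{w \in W}$ defines an injective block code $\phi : Y \to X$. To see that it is onto, let $\xi \in X$ and $m \in \Z^3$. By the matching of colors and (W1), the symbol $(\xi_{m-w})_w$ does not depend on $w \in W$. Call it $\eta_m$. By (W2), the two sites in any instance of (Y1) or (Y2) lie in a common translate of $W$, on which $\eta$ agrees with a configuration of $Y$. Hence $\eta \in Y$ and $\phi(\eta) = \xi$.

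The cube $\phi(\eta)_q$ is nonzero exactly when $q + w \in AK$ for some component $K$, some $i \in \{1,2\}$ and some $w \in W_i$. Fix $K$, $i$ and the column of $q$. The set $AK$ projects into one coset of $\Lambda$, so by (W3) there is at most one choice of $w$. It projects injectively by Lemma~\ref{lem:Columns}, so there is at most one choice of $q$. By Lemma~\ref{lem:Two} there are at most four pairs $(K,i)$.
\end{proof}

The matching lower bound has nothing to do with tetrahedra.

\begin{lemma}
\label{lem:Four}
Let $X'$ be the space of tilings of a set of Wang cubes, with $\alpha(X') < \infty$. If two nonzero tilings are supported on opposite sides of a nonvertical plane, then $\beta(X') \geq 4$.
\end{lemma}

\begin{proof}
The vertical translates of a tiling converge to the zero configuration, so the zero cube matches itself. It follows that any superposition of tilings with disjoint supports is a tiling: where nonzero cubes from two different tilings meet, both faces have the color of the zero cube.

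Let $m \geq 1$. Every nonzero tiling has a column with two nonzero cubes at distance at least $m$. Otherwise its vertical translates by the multiples of $m$ would have disjoint supports, and their superposition would contradict $\alpha(X') < \infty$.

Choose such a column in each of the two given tilings. Translate the upper tiling so that these columns coincide, and raise it until its support is at least $m$ above the plane. The superposition has a column with four nonzero cubes at pairwise distances at least $m$. As $m$ was arbitrary, $\beta(X') \geq 4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We have $X \cong Y$ by Lemma~\ref{lem:Cubes}, so determinism follows from Proposition~\ref{prop:Deterministic}. Since $\beta \leq \alpha$, Proposition~\ref{prop:Sparse} gives
\[ \alpha(Y) = \beta(Y) = \underline\alpha(X) = \underline\beta(X) = 2 \quad \text{and} \quad \overline\beta(X) \leq 4. \]
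Lemma~\ref{lem:Four} applies to suitable vertical translates of the images of $\eta^+$ and $\eta^-$ in $X$. Thus $4 \leq \beta(X) \leq \alpha(X) \leq 4$, and also $\overline\beta(X) = 4$.
\end{proof}

\begin{remark}
\label{rem:Correction}
Lemma~\ref{lem:Four} also applies to the cubes of \cite[Section~8.1]{SaTo25}. In the terminology of that paper, the highest points of the level-$n$ macrotile of a flat tile lie on its up bridges, and the lowest points lie on its down bridge. Their horizontal distance from its border tends to infinity with $n$. Centering at these points and taking limits gives one surface that is bounded above and one that is bounded below. (The same pair is used in \cite[Section~8.2]{SaTo25}.) The cubes follow these surfaces up to a shear, a horizontal stretch and a bounded error. So their tiling space has $\beta \geq 4$.

The proof sketch given there for $\beta \leq 2$ merges vertically adjacent cubes. This does not deal with a column that meets a wing and a spine at distant heights.
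\end{remark}

\subsection{Binary alphabet}

\begin{proof}[Proof of Theorem~\ref{thm:Binary}]
We have $A^{-1}(k,0,0) = \frac{k}{40}(3,-1,2)$. By (Y2), two nonzero symbols on a line parallel to the first axis are therefore at least $14$ apart. Encode each of the $2^6$ functions $\lambda$ by a word $b_\lambda \in \{0,1\}^6$. Replace each nonzero symbol $(\pi,\lambda)$ and the seven zeros that follow it along the first axis by the word $11b_\lambda$.

The code words begin exactly at those $1$s that are preceded by six $0$s, and $\pi$ can be read from the positions of the nearby code words. So this is a conjugacy from $Y$ onto a binary SFT, which is deterministic in both directions. By (W3) and Lemma~\ref{lem:Columns}, each component puts at most one $1$ in a column. Hence the trace is contained in $X_{\leq 2}$.

For $m \geq 1$, the vector $t = A^{-1}(1,0,m)$ has third coordinate $m + \frac{1}{20} > 1$. By Lemmas~\ref{lem:Examples} and~\ref{lem:Cells}, some configuration has code words that begin at $(0,0,0)$ and at $(1,0,m)$. Its column over $(1,0)$ has $1$s at heights $0$ and $m$. The translates of these columns are dense in $X_{\leq 2}$, so the trace equals $X_{\leq 2}$.
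\end{proof}

\section{Open questions}

Remark~\ref{rem:Correction} leaves the following problem.

\begin{question}
Is there a set of Wang cubes whose space of tilings $X$ satisfies $\beta(X) = 2$? Can it also have the other properties listed in \cite[Theorem~1]{SaTo25}?
\end{question}

By Lemma~\ref{lem:Four}, no nonvertical plane could separate two nonzero tilings of such a set. The stacking argument of Proposition~\ref{prop:Sparse} puts the same restriction on an SFT with at most one nonzero symbol in each column, whose existence is asked in \cite[Question~2]{SaTo25}. A positive answer to the next question would thus rule out both kinds of example.

\begin{question}
Does every nontrivial $\Z^3$-SFT with a sparse trace contain two nonzero configurations that are supported on opposite sides of a nonvertical plane?
\end{question}

\begin{thebibliography}{99}

\bibitem{BaSa16}
S.~Barbieri and M.~Sablik.
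The domino problem for self-similar structures.
In \emph{Pursuit of the Universal (CiE 2016)}, Lecture Notes in Computer Science 9709, pages 205--214. Springer, 2016.

\bibitem{Gi11}
K.~Gibbons.
The geometry of Nim.
arXiv:1109.6712, 2011.

\bibitem{Le78}
F.~Ledrappier.
Un champ markovien peut \^etre d'entropie nulle et m\'elangeant.
\emph{C. R. Acad. Sci. Paris S\'er. A-B}, 287:A561--A563, 1978.

\bibitem{LiMa95}
D.~Lind and B.~Marcus.
\emph{An Introduction to Symbolic Dynamics and Coding}.
Cambridge University Press, 1995.

\bibitem{LiWaDu04}
H.~Lipmaa, J.~Wall\'en and P.~Dumas.
On the additive differential probability of exclusive-or.
In \emph{Fast Software Encryption (FSE 2004)}, Lecture Notes in Computer Science 3017, pages 317--331. Springer, 2004.

\bibitem{PaSc15}
R.~Pavlov and M.~Schraudner.
Classification of sofic projective subdynamics of multidimensional shifts of finite type.
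\emph{Trans. Amer. Math. Soc.}, 367:3371--3421, 2015.

\bibitem{Ro71}
R.~M. Robinson.
Undecidability and nonperiodicity for tilings of the plane.
\emph{Invent. Math.}, 12:177--209, 1971.

\bibitem{Sa20}
V.~Salo.
Subshifts with sparse traces.
\emph{Studia Math.}, 255(2):159--207, 2020.

\bibitem{SaTo21}
V.~Salo and I.~T\"orm\"a.
Nilpotent endomorphisms of expansive group actions.
arXiv:1804.07630, 2018.

\bibitem{SaTo25}
V.~Salo and I.~T\"orm\"a.
A three-dimensional SFT with sparse columns.
arXiv:2512.10499, December 2025.

\bibitem{Ts22}
H.~Tsuiki.
Projected images of the Sierpinski tetrahedron and other layered fractal imaginary cubes.
arXiv:2205.13065, 2022.

\end{thebibliography}

\end{document}
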